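\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, enumerate, mathptmx, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\sub}{sub}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Icc}{\mathcal{I}}
\newcommand{\Acc}{\mathcal{A}}
\newcommand{\Ccc}{\mathcal{C}}
\newcommand{\Scc}{\mathcal{S}}
\newcommand{\Tcc}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title[Effective bounds for regularity up to symmetry]{Effective and optimal bounds for Castelnuovo-Mumford regularity up to symmetry}
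\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le, Nagel, Nguyen and R\"omer showed that the regularity along an $\Inc$-invariant chain of monomial ideals eventually lies below a linear function. Their slope can be too large, and neither the constant term nor the range of validity is specified. We give a formula of Hochster type for the exact slope, and we prove explicit upper and lower bounds with this slope that hold from the stability index $r$ on. If $s$ distinct columns occur in the generators, the error is of order at most $r^s$, and of order at most $r$ for $\Sym$-invariant chains. The order $r^s$ is best possible, and for an extremal family of chains we also determine the leading constant.
\end{abstract}

\maketitle

\section{Introduction}

Many families of ideals in algebraic statistics and toric algebra are obtained from finitely many polynomials by relabeling variables; see \cite{HS12}. Such a family is a chain
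\[
I_1\subseteq I_2\subseteq\cdots,\qquad I_n\subseteq R_n=K[x_{k,j}\mid 1\le k\le c,\ 1\le j\le n],
\]
that is invariant under an action on the column index $j$, either of the symmetric groups or of a monoid $\Inc(\N)^i$ of increasing maps. Here $K$ is a field and the number $c$ of rows is fixed. By results of Cohen \cite{Co87}, Hillar--Sullivant \cite{HS12} and Nagel--R\"omer \cite{NR17}, every such chain stabilizes: from some index $r$ on, it is generated by the orbit of $I_r$. One would therefore like to read off the invariants of $I_n$ from the generators of $I_r$.

This paper treats the Castelnuovo-Mumford regularity, which for a finitely generated graded module $M$ over a polynomial ring is $\reg(M)=\max\{j-t\mid \Tor_t(M,K)_j\ne0\}$. Le, Nagel, Nguyen and R\"omer \cite[Theorem 4.1]{LNNR} proved that an $\Inc(\N)^i$-invariant chain $\Icc$ of monomial ideals satisfies
\begin{equation}\label{eq_old}
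\reg(I_n)\le C(\Icc)n+D(\Icc)\quad\text{for }\ n\gg0.
\end{equation}
The slope $C(\Icc)$ is computed from the exponents of the generators. The constant $D(\Icc)$ and the meaning of $n\gg0$ come out of an induction and are not estimated. The same authors conjectured that $\reg(I_n)$ is eventually linear \cite[Conjecture 1.1]{LNNR}.

Later work on monomial ideals has concentrated on the case $c=1$. There Murai \cite{Mu} and Raicu \cite{Ra} proved the conjecture for $\Sym(\infty)$-invariant chains; see also the equivariant Hochster formula of Murai--Raicu \cite{MR}. Hoang, Nguyen and Tran \cite{HNT} proved it for $\Inc(\N)$-invariant chains of edge ideals. The result closest to ours is due to Le and Nguyen \cite[Theorem 4.2]{LN}, who computed $\lim\reg(I_n)/n$ for all $\Inc(\N)$-invariant chains of monomial ideals with $c=1$.

Our main result (Theorem \ref{thm_main}) makes every ingredient of \eqref{eq_old} explicit, for all $c$ and $i$ and over every field. For $i=0$ it reads as follows. Regard the columns of a monomial of $R_r$ as monomials of $P=K[y_1,\dots,y_c]$. Let $\Acc$ be the set of columns that occur in the minimal generators of $I_r$, let $s=|\Acc|$, and let $\delta$ be the degree of the least common multiple of $\Acc$. Then
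\begin{equation}\label{eq_new}
\rho n-(s+3)(\delta+1)\ell\ \le\ \reg(R_n/I_n)\ \le\ \rho n+(\delta+1)(\ell-1)\quad\text{for all }\ n\ge r.
\end{equation}
The slope $\rho$ is the largest regularity of $P/J$, where $J$ runs over certain \emph{essential} ideals generated by subsets of $\Acc$. Whether an ideal is essential is decided by the homology of finitely many explicit simplicial complexes. If $I_r$ has $\mu$ minimal generators, one may take
\[
\ell=\min\Big\{\binom{r+s}{s},\ r\mu+1\Big\},
\]
and for $\Sym(\infty)$-invariant chains one may take $\ell=rs+1$.

Thus the error is polynomial in the size of the generating set, and the slope can be recovered from a single regularity computation of polynomial size. The slope $\rho$ can be far smaller than $C(\Icc)$. For instance, it can be $0$ while $C(\Icc)=c-1$.

Our second result (Theorem \ref{thm_extremal}) shows that the constant term of the upper bound has the right order in $r$. Consider the chains generated by monomials $x_{k_1,1}\cdots x_{k_r,r}$. Their regularity is bounded, and we prove that its largest possible eventual value is
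\[
(r/c)^c+O(r^{c-1}).
\]
This separates $\Inc(\N)$-invariant chains from $\Sym(\infty)$-invariant ones, for which the constant term is at most linear in $r$.

We point out two limitations. For arbitrary graded ideals we obtain only the upper bound, by passing to initial ideals, and its slope need not be exact. The lower bound carries over when the initial ideals are squarefree or Artinian. Also, \eqref{eq_new} does not assert that $\reg(I_n)-\rho n$ is eventually constant.

The proof starts from the idea, used in \cite{NR17,LNNR,LN}, of removing one column at a time by taking colon ideals. The resulting ideals are the states of an automaton, a point of view that Krone, Leykin and Snowden \cite{KLS} applied to Hilbert series. The exact slope depends on cancellations between different states. To keep track of them we work with complexes of states, which can be split according to the columns that leave a state unchanged. The combinatorial input comes from the theory of subwords, namely from Masopust--Thomazo \cite{MT} and Karandikar--Schnoebelen \cite{KS}. We prove the versions that we need.

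Section \ref{sec2} translates invariant chains into the language of words, and Section \ref{sec3} introduces the essential ideals. The bounds and their consequences are stated in Section \ref{sec4} and proved in Section \ref{sec5}. Section \ref{sec6} studies the chains for which the constant term is largest.

\section{Invariant chains and their residuals}\label{sec2}

Fix $i\ge0$. Let $\Inc(\N)^i_{m,n}$ be the set of strictly increasing maps $\pi:\N\to\N$ that fix $1,\dots,i$ and satisfy $\pi(m)\le n$. They act by $\pi(x_{k,j})=x_{k,\pi(j)}$. A chain $\Icc=(I_n)_{n\ge1}$ of ideals $I_n\subseteq R_n$ is \emph{$\Inc(\N)^i$-invariant} if $\Inc(\N)^i_{m,n}(I_m)\subseteq I_n$ for all $m\le n$. It is \emph{$\Sym(\infty)$-invariant} if $\Sym(n)(I_m)\subseteq I_n$ for all $m\le n$, and this implies the former condition. By \cite[Lemma 5.2, Corollary 5.4]{NR17}, there is a least integer $\ind^i(\Icc)$, the \emph{stability index}, such that $\Inc(\N)^i_{m,n}(I_m)$ generates $I_n$ whenever $n\ge m\ge\ind^i(\Icc)$.

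Unless stated otherwise, $\Icc$ is an $\Inc(\N)^i$-invariant chain of monomial ideals, and $r$ is an integer with
\[
r\ge\max\{\ind^i(\Icc),\,i+1\}\quad\text{and}\quad 0\ne I_r\ne R_r.
\]

A \emph{letter} is a monomial of $P=K[y_1,\dots,y_c]$. The monomial $1$ is a letter too, and we write it as $\one$. A \emph{word} $w=(w_1,\dots,w_n)$ of length $|w|=n$ is a sequence of letters, and $*$ denotes concatenation. We identify $w$ with the monomial $\prod_j w_j(x_{1,j},\dots,x_{c,j})$ of $R_n$. A word $u$ \emph{embeds} in $w$ if there are indices $j_1<\dots<j_{|u|}$ such that $u_t$ divides $w_{j_t}$ for all $t$. The \emph{head} of a word of length at least $i$ consists of its first $i$ letters, and the \emph{tail} consists of the others.

Let $G$ be the set of minimal monomial generators of $I_r$, viewed as words of length $r$. A word $w$ with $|w|\ge i$ is \emph{forbidden} if, for some $g\in G$, the head of $g$ divides the head of $w$ and the tail of $g$ embeds in the tail of $w$. For $n\ge r$, the monomials in $I_n$ are exactly the forbidden words of length $n$. We use the following notation:
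\begin{itemize}
\item $\Acc$ is the set of letters in the tails of the elements of $G$, and $s=|\Acc|$;
\item $\delta$ is the degree of the least common multiple $m_\Acc$ of $\Acc$;
\item $\delta_0$ is the degree of the least common multiple in $R_i$ of the heads of the elements of $G$. In particular, $\delta_0=0$ if $i=0$.
\end{itemize}

\begin{defn}\label{def_res}
The \emph{residual} of a word $p$ with $|p|\ge i$ is
\[
\Res(p)=\{z\mid p*z\text{ is forbidden}\}.
\]
Dually, for any word $z$ set $\Res'(z)=\{p\mid |p|\ge i\text{ and }p*z\text{ is forbidden}\}$. An integer $\ell$ is a \emph{length bound} for $\Icc$ if, for all $p$ and all letters $a_1,a_2,\dots$, each of the sequences
\begin{gather*}
\Res(p)\subseteq\Res(p*a_1)\subseteq\Res(p*a_1*a_2)\subseteq\cdots,\\
\Res'(\emptyset)\subseteq\Res'(a_1)\subseteq\Res'(a_2*a_1)\subseteq\cdots
\end{gather*}
has at most $\ell$ distinct terms.
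\end{defn}

The binomial coefficient in the next lemma is the one found in \cite[Theorem 19]{MT} for the ordinary subword order.

\begin{lem}\label{lem_length}
The numbers $\binom{r-i+s}{s}$ and $(r-i)|G|+1$ are length bounds. If $i=0$ and $\Icc$ is $\Sym(\infty)$-invariant, then $rs+1$ is a length bound.
\end{lem}

\begin{proof}
We treat the first sequence. The second is handled by reading words backwards. Consider a strict step $\Res(p')\ne\Res(p'*a)$, and take $z$ in the difference. Some $g\in G$ witnesses that $p'*a*z$ is forbidden, and the embedding must send a letter $\alpha\in\Acc$ of $g$ to the position of $a$. The prefix of the tail of $g$ that ends with this letter embeds in the tail of $p'*a$. It does not embed in the tail of $p'$, since $p'*z$ is not forbidden. The tails of the elements of $G$ have at most $(r-i)|G|$ nonempty prefixes, which gives the second bound.

If $i=0$ and $\Icc$ is $\Sym(\infty)$-invariant, then $G$ is stable under permutations of the letters. In this case fewer than $r$ letters of $p'$ are divisible by $\alpha$, for otherwise an unused one could take the place of $a$. So each $\alpha\in\Acc$ accounts for at most $r$ strict steps, which gives the third bound.

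For the first bound, call a position $t$ of a word $w$ \emph{$k$-new} if some word over $\Acc$ of length at most $k$ embeds in $(w_1,\dots,w_t)$ but not in $(w_1,\dots,w_{t-1})$. Suppose that at most $\sigma$ elements of $\Acc$ divide a letter of $w$. It suffices to show that $w$ has at most $\binom{k+\sigma}{\sigma}-1$ positions that are $k$-new.

We use induction on $k+\sigma$. The claim is clear if $k=0$ or $\sigma=0$, and we may assume that exactly $\sigma$ elements of $\Acc$ divide a letter of $w$. Let $t_0$ be minimal such that each of them divides one of $w_1,\dots,w_{t_0}$. By induction there are at most $\binom{k+\sigma-1}{\sigma-1}-1$ positions before $t_0$ that are $k$-new.

Suppose that $u$ embeds for the first time at $t>t_0$. Write $u=u'*u''$, where $u'$ is the longest prefix that embeds in $(w_1,\dots,w_{t_0})$. Then $u'$ is nonempty, and $u''$ embeds in $(w_{t_0+1},\dots,w_t)$ but not in $(w_{t_0+1},\dots,w_{t-1})$. So $t$ is $(k-1)$-new for the part of $w$ after $t_0$, and there are at most $\binom{k-1+\sigma}{\sigma}-1$ such $t$. Adding the two counts and the position $t_0$ proves the claim.
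\end{proof}

From now on we fix a length bound $\ell$. For a residual $q$ and a word $w$, set $qw=\{z\mid w*z\in q\}$, so that $\Res(p)w=\Res(p*w)$. For letters $a,b$ we have
\begin{equation}\label{eq_monotone}
q\subseteq qa,\qquad qa=q\gcd(a,m_\Acc),\qquad qa\subseteq q'b\ \text{ if $q\subseteq q'$ and $a$ divides $b$}.
\end{equation}
Note that $q\one$ may differ from $q$.

The \emph{depth} $h(q)$ is the largest number of strict steps in a sequence $q\subseteq qa_1\subseteq qa_1a_2\subseteq\cdots$. Thus $0\le h(q)<\ell$, and $h(qa)<h(q)$ whenever $qa\ne q$. By \eqref{eq_monotone}, the letters $a$ with $qa\ne q$ span an ideal
\[
J(q)\subseteq P.
\]
This ideal is generated by a subset of $\Acc$. Indeed, if $z\in qa\setminus q$, then the letter $\alpha$ in the proof of Lemma \ref{lem_length} divides $a$ and satisfies $z\in q\alpha\setminus q$.

\begin{lem}\label{lem_short}
Every residual has the form $\Res(p)$ with $|p|<i+\ell$. For every word $z$ there is a word $z'$ with $|z'|<\ell$ and $\Res'(z')=\Res'(z)$.
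\end{lem}

\begin{proof}
Start from the head of $p$, respectively from the empty word, and form the sequence of Definition \ref{def_res}. Each term depends only on the previous term and the new letter. So the letters that do not give a strict step can be deleted.
\end{proof}

\section{Essential ideals}\label{sec3}

In this section we define the slope. Let $\alpha_1,\dots,\alpha_e$ be the elements of $\Acc\setminus\{\one\}$ in some fixed order. For $B\subseteq\{\alpha_1,\dots,\alpha_e\}$, let $J_B$ be the ideal of $P$ generated by $B$.

Let $N\ge1$, and consider the word consisting of $N$ copies of the block $(\one,\alpha_1,\dots,\alpha_e)$. The occurrences of elements of $B$ in this word are indexed by $[N]\times B$, where $[N]=\{1,\dots,N\}$. For $F\subseteq[N]\times B$, let $w_F$ be the word obtained by keeping the occurrences that belong to $F$ and replacing the other occurrences of elements of $B$ by $\one$. For words $p$ and $z$ with $|p|\ge i$, set
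\[
\Delta_N(p,B,z)=\{F\subseteq[N]\times B\mid p*w_F*z\text{ is not forbidden}\}.
\]
This is a simplicial complex, possibly without any faces. As usual, the complex without faces is acyclic, whereas $\{\emptyset\}$ is not.

\begin{defn}\label{def_essential}
The set $B$ and the ideal $J_B$ are \emph{essential} if $\widetilde H^*(\Delta_\ell(p,B,z);K)\ne0$ for some $p$ and $z$. Set
\[
\rho(\Icc)=\max\big(\{0\}\cup\{\reg(P/J_B)\mid B\text{ is essential}\}\big).
\]
\end{defn}

This is a finite test. By Lemma \ref{lem_short} and \eqref{eq_monotone}, it is enough to consider words with $|p|<i+\ell$ and $|z|<\ell$ whose letters divide the least common multiple of all letters in $G$. It will follow from Theorem \ref{thm_main} that $\rho(\Icc)$ does not depend on $r$, on $\ell$, or on the order of the $\alpha_k$. In Lemma \ref{lem_active} we will also see that every essential ideal has the form $J(q)$ for a residual $q$.

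\begin{example}\label{ex_orbit}
Let $i=0$, and suppose that $G$ consists of one word $g=(g_1,\dots,g_r)$. Then
\[
\rho(\Icc)=\max_j\deg(g_j)-1.
\]
Indeed, $\Res(p)$ is determined by the longest prefix of $g$ that embeds in $p$. Hence every ideal $J(q)$ is zero or is generated by one letter of $g$. Conversely, let $g_j\ne\one$, and let $B$ consist of the $\alpha_k$ that are divisible by $g_j$. For $p=(g_1,\dots,g_{j-1})$ and $z=(g_{j+1},\dots,g_r)$ one has $\Delta_\ell(p,B,z)=\{\emptyset\}$. So $J_B=\langle g_j\rangle$ is essential.

For $g=(y_1^d,\dots,y_c^d)$ this gives $\rho(\Icc)=d-1$, while the slope in \eqref{eq_old} is $cd-1$.
\end{example}

\begin{example}\label{ex_source}
Let $i=1$, $r=3$ and $I_3=\langle x_{1,1}x_{1,3},\ x_{1,2}^d\cdots x_{c,2}^d\rangle$ with $cd\ge2$. Then $\Acc=\{\one,y_1,\beta\}$, where $\beta=(y_1\cdots y_c)^d$. Each $J_B$ is one of $0$, $\langle y_1\rangle$ and $\langle\beta\rangle$. For $p=z=(\one)$ we get $\Delta_\ell(p,\{\beta\},z)=\{\emptyset\}$. Hence $\rho(\Icc)=cd-1$, which is the slope suggested by the computations in \cite[Example 4.5]{LNNR}.
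\end{example}

\section{Two-sided bounds for Castelnuovo-Mumford regularity}\label{sec4}

With the notation of the previous two sections, our main result is the following.

\begin{thm}\label{thm_main}
Let $\Icc=(I_n)_{n\ge1}$ be an $\Inc(\N)^i$-invariant chain of monomial ideals, and let $r\ge\max\{\ind^i(\Icc),i+1\}$ with $0\ne I_r\ne R_r$. Let $\ell$ be a length bound and $\rho=\rho(\Icc)$. Then for all $n\ge r$,
\[
\rho\,(n-i)-(s+3)(\delta+1)\ell\ \le\ \reg(R_n/I_n)\ \le\ \rho\,(n-i)+\delta_0+(\delta+1)(\ell-1).
\]
\end{thm}

The proof occupies Section \ref{sec5}. We first draw some consequences, recalling that $\reg(I_n)=\reg(R_n/I_n)+1$. The theorem shows that $\rho(\Icc)=\lim\reg(I_n)/n$. So $\rho(\Icc)$ is the least slope for which an inequality of the form \eqref{eq_old} holds. Inserting the length bounds of Lemma \ref{lem_length} gives:

\begin{cor}\label{cor_explicit}
Set
\[
E=\delta_0+(s+3)(\delta+1)\min\Big\{\binom{r-i+s}{s},\ (r-i)|G|+1\Big\}.
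\]
Then $|\reg(R_n/I_n)-\rho(\Icc)(n-i)|\le E$ for all $n\ge r$. If $i=0$ and $\Icc$ is $\Sym(\infty)$-invariant, the same holds with $E=(s+3)(\delta+1)(rs+1)$.

In particular, if $n\ge r$ and $n>i+2E$, then $\rho(\Icc)$ is the integer nearest to $\reg(R_n/I_n)/(n-i)$.
\end{cor}

The number $E$ does not depend on the field. For $c=1$ and $i=0$, the corollary replaces the error $o(n)$ in \cite[Theorem 4.2]{LN} by an explicit constant.

Sufficient conditions for bounded regularity were given in \cite[Corollary 4.9]{LNNR} for $c=1$. For a proper monomial ideal $J$, one has $\reg(P/J)=0$ exactly when $J$ is generated by variables. So we obtain a complete criterion, together with a bound.

\begin{cor}\label{cor_bounded}
The sequence $(\reg(I_n))_{n\ge1}$ is bounded if and only if every essential ideal is generated by a (possibly empty) set of variables. In that case
\[
\reg(R_n/I_n)\le\delta_0+(\delta+1)(\ell-1)\quad\text{for all }\ n\ge r.
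\]
This applies, for example, if all letters in $\Acc$ have degree at most $1$.
\end{cor}

Next we pass to graded ideals. Let $\le$ be a monomial order that respects $\Inc(\N)^i$, meaning that $u\le v$ implies $\pi(u)\le\pi(v)$ for all $\pi\in\Inc(\N)^i$. Then the initial ideals of an $\Inc(\N)^i$-invariant chain again form such a chain \cite[Lemma 7.1]{NR17}.

\begin{cor}\label{cor_graded}
Let $\Icc$ be a nonzero $\Inc(\N)^i$-invariant chain of proper graded ideals, and form $r,s,\delta,\delta_0,\ell,\rho$ for the chain $\ini_\le(\Icc)$. Then the upper bound of Theorem \ref{thm_main} holds for $\reg(R_n/I_n)$ for all $n\ge r$. The lower bound also holds if $\ini_\le(I_n)$ is squarefree or $R_n/I_n$ is Artinian.
\end{cor}

\begin{proof}
One always has $\reg(I_n)\le\reg(\ini_\le(I_n))$ by \cite[Theorem 3.3.4]{HH11}. Equality holds for squarefree initial ideals by a theorem of Conca and Varbaro \cite[Corollary 2.7]{CV}. It holds in the Artinian case because the regularity is then determined by the Hilbert function.
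\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec5}

We write $\rho=\rho(\Icc)$ and $R_0=K$. After some preparations we prove the upper bound by induction on the depth of residuals. The lower bound then comes from a residual of least depth that witnesses an essential ideal.

Let $Y$ be a bounded cochain complex of finitely generated graded modules over a polynomial ring. Set
\[
\reg(Y)=\sup\{j+t\mid H^t(Y\otimes^{\mathrm L}K)_j\ne0\}.
\]
This extends the regularity of modules, and it equals $-\infty$ if $Y$ is acyclic. One has $\reg(Y[-1])=\reg(Y)+1$. An exact triangle $Y'\to Y\to Y''$ gives $\reg(Y)\le\max\{\reg(Y'),\reg(Y'')\}$. By the K\"unneth formula, regularity is additive on tensor products over $K$.

\begin{lem}\label{lem_box}
Let $S,S'$ be polynomial rings and $m$ a monomial of $S$. Let $Y=\bigoplus_aY_a(-\deg a)$ be a bounded complex of finitely generated graded $S\otimes S'$-modules that is multigraded by the monomials $a$ of $S$. Suppose that, for each variable $y$ of $S$, multiplication $y:Y_a\to Y_{ay}$ is an isomorphism whenever the exponent of $y$ in $a$ is at least its exponent in $m$. Then
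\[
\reg(Y)\le\deg m+\max_a\,\reg_{S'}(Y_a).
\]
\end{lem}

\begin{proof}
Tensor $Y$ with the Koszul complex on the variables of $S$. The component of multidegree $b$ is an iterated extension of the complexes $Y_{b/u}(-\deg b)[\deg u]$, where $u$ runs over the squarefree divisors of $b$. If $b$ does not divide $m$, this component is the cone of an isomorphism, by hypothesis. If $b$ divides $m$, its regularity over $S'$ is at most $\deg m+\max_a\reg_{S'}(Y_a)$.
\end{proof}

Applying the lemma to $P/J_B$ and $m_\Acc$ shows that
\begin{equation}\label{eq_rho}
0\le\rho\le\delta.
\end{equation}

We now form complexes of residuals. Let $\Ccc$ be the additive category whose objects are the finite formal direct sums of residuals. The space of morphisms $q\to q'$ is $K$ if $q\subseteq q'$ and is $0$ otherwise, and composition is multiplication. We work in the homotopy category of bounded cochain complexes over $\Ccc$.

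For a residual $q$ and $n\ge0$, let $M_n(q)$ be the quotient of $R_n$ by the monomial ideal spanned by the words of length $n$ in $q$. An inclusion $q\subseteq q'$ induces a surjection $M_n(q)\to M_n(q')$. Thus every complex $X$ over $\Ccc$ gives a complex $M_n(X)$ of graded $R_n$-modules, and we set
\[
\reg_n(X)=\reg(M_n(X)).
\]

By \eqref{eq_monotone}, the rule $q\mapsto qa$ defines a functor $X\mapsto Xa$ for every letter $a$. There are compatible natural maps $X\to Xa\to Xb$ whenever $a$ divides $b$. Writing $\fib$ for the mapping cone shifted by $[-1]$, we get two more exact functors
\[
X\langle a\rangle=\fib(X\to Xa),\qquad X\{a\}=\fib(X\one\to Xa),
\]
with exact triangles
\begin{equation}\label{eq_triangles}
X\langle a\rangle\to X\to Xa,\qquad X\{a\}\to X\one\to Xa.
\end{equation}

\begin{lem}\label{lem_recursion}
Let $J\subseteq P$ be an ideal generated by divisors of $m_\Acc$, where $J=0$ and $J=P$ are allowed. For every complex $X$ and every $n\ge0$,
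\[
\reg_{n+1}(X)\le\max\Big\{\reg(P/J)+\reg_n(X),\ \ \delta+\max_{a\in J}\reg_n(Xa),\ \ \delta+\max_{a\notin J}\reg_n(X\langle a\rangle)\Big\},
\]
where $a$ runs over letters.
\end{lem}

\begin{proof}
Sorting words by their first letter gives
\[
M_{n+1}(X)=\bigoplus_aM_n(Xa)(-\deg a)
\]
as a complex over $R_{n+1}=P\otimes R_n$. The summands with $a\in J$ form a subcomplex $Y'$. Let $Y''$ be the quotient. The maps $X\to Xa$ define a $P\otimes R_n$-linear map $(P/J)\otimes M_n(X)\to Y''$. Its cone has component $M_n(X\langle a\rangle)[1]$ for $a\notin J$, and component $0$ for $a\in J$. By \eqref{eq_monotone}, Lemma \ref{lem_box} applies with $m=m_\Acc$ both to $Y'$ and to this cone.
\end{proof}

For $B\subseteq\{\alpha_1,\dots,\alpha_e\}$ we define an exact functor $X\mapsto X\Pi_B$ as follows. First apply the letter $\one$. Then, for $k=1,\dots,e$ in turn, apply the letter $\alpha_k$ if $\alpha_k\notin B$, and apply $\{\alpha_k\}$ if $\alpha_k\in B$.

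Unwinding the definition, the term of $\Res(p)\Pi_B^Nz$ in degree $j$ is the sum of the residuals $\Res(p*w_F*z)$ with $|F|=j$, and the differential is the signed sum of the inclusions. Moreover, $M_0(\Res(w))$ is $0$ if $w$ is forbidden and is $K$ otherwise. Hence
\begin{equation}\label{eq_hochster}
H^j\big(M_0(\Res(p)\Pi_B^Nz)\big)\cong\widetilde H^{j-1}(\Delta_N(p,B,z);K).
\end{equation}
The multigraded components of $M_n(q\Pi_B^\ell)$ are the complexes $M_0(q\Pi_B^\ell z)$ with $|z|=n$. Every complex is an iterated extension of shifted residuals, so we conclude:
\begin{equation}\label{eq_acyclic}
\text{if $B$ is not essential, then $M_n(X\Pi_B^\ell)$ is acyclic for all $X$ and $n$.}
\end{equation}

The induction is organized by the following classes of complexes. We say that some complexes \emph{generate} the smallest class that contains them and $0$, and that contains the middle term of an exact triangle whenever it contains the outer terms. Let $d\ge-1$ and $t$ be integers, and let $J\subseteq P$ be an ideal.
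\begin{itemize}
\item $\Tcc(d,t)$ is generated by the complexes $q[-j]$ with $h(q)\le d$ and $j+h(q)\le t$. In particular, $\Tcc(-1,t)$ contains only zero objects.
\item For $d\ge0$, the class $\Tcc(d,t,J)$ is generated by $\Tcc(d-1,t)$ and the complexes $q[-j]$ with $h(q)=d$, $j+d\le t$ and $J(q)=J$.
\end{itemize}
Finally, call $B$ \emph{closed} if it contains every $\alpha_k$ that lies in $J_B$.

\begin{lem}\label{lem_classes}
Let $d\ge0$.
\begin{enumerate}[\rm(i)]
\item The functors $a$, $\langle a\rangle$ and $\{a\}$ preserve $\Tcc(d,t)$ and $\Tcc(d,t,J)$.
\item Let $Z\in\Tcc(d,t,J)$. Then $Za\in\Tcc(d-1,t)$ for $a\in J$, and $Z\langle a\rangle\in\Tcc(d-1,t)$ for $a\notin J$.
\item Let $h(q)=d$. Then $q\Pi_B\in\Tcc(d-1,d)$ unless $B$ is closed and $J(q)=J_B$.
\item Let $X\in\Tcc(d,t)$. Then $X\langle\one\rangle\in\Tcc(d,t,P)$ and $X\Pi_B\in\Tcc(d,t,J_B)$. If $B$ is not closed, then $X\Pi_B\in\Tcc(d-1,t)$.
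\end{enumerate}
\end{lem}

\begin{proof}
The functors are exact, so it suffices to examine their effect on a residual $q$. Let $d'=h(q)$, and call a complex \emph{deeper} if it lies in $\Tcc(d'-1,d')$. If $qa\ne q$, then both $qa$ and $qa[-1]$ are deeper. This gives the following list.
\begin{itemize}
\item $qa$ equals $q$ if $a\notin J(q)$, and is deeper otherwise.
\item $q\langle a\rangle$ is zero if $a\notin J(q)$. Otherwise it is an extension of $q$ and a deeper complex.
\item $q\{a\}$ is zero if $a\notin J(q)$, and is deeper if $\one\in J(q)$. In the remaining case it is an extension of $q$ and a deeper complex.
\end{itemize}
Statements (i) and (ii) follow at once, as does the first claim in (iv).

Now apply the factors of $\Pi_B$ one after another. By (i), deeper complexes stay deeper. By the list, the copy of $q$ survives all factors only if $\one\notin J(q)$ and $B=\{\alpha_k\mid\alpha_k\in J(q)\}$. Since $J(q)$ is generated by a subset of $\Acc$, this forces $J(q)=J_B$ and shows that $B$ is closed. This proves (iii) and the rest of (iv).
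\end{proof}

\begin{prop}\label{prop_upper}
If $X\in\Tcc(d,t)$, then $\reg_n(X)\le\rho n+t+\delta d$ for all $n\ge0$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=-1$ being trivial. Let $d\ge0$. We first treat complexes $Z\in\Tcc(d,t,J)$ for two kinds of ideals $J$.

\emph{Case 1}: $J=P$, or $J$ is essential. Then $\reg(P/J)\le\rho$. Lemma \ref{lem_recursion}, Lemma \ref{lem_classes}(ii) and the induction hypothesis give
\[
\reg_{n+1}(Z)\le\max\{\rho+\reg_n(Z),\ \delta+\rho n+t+\delta(d-1)\}.
\]
Also $\reg_0(Z)\le t$, because this holds for the generators of $\Tcc(d,t)$. Since $\rho\ge0$, the claim for $Z$ follows by induction on $n$.

\emph{Case 2}: $J=J_B$, where $B$ is closed and not essential. Let $Z'$ be the result of applying one factor of $\Pi_B$ to $Z$. We claim that
\begin{equation}\label{eq_step}
\reg_n(Z)\le\max\{\reg_n(Z'),\ \rho n+t+\delta(d-1)\}.
\end{equation}
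If the factor is a letter $a$, then $a\notin J$ because $B$ is closed. We use the triangle $Z\langle a\rangle\to Z\to Za$. If the factor is $\{a\}$, then $a\in J$, and we use the triangles $Z\langle\one\rangle\to Z\to Z\one$ and $Z\{a\}\to Z\one\to Za$. In both cases Lemma \ref{lem_classes}(ii) shows that $Z$ is an iterated extension of $Z'$ and members of $\Tcc(d-1,t)$. So \eqref{eq_step} follows from the induction hypothesis.

By Lemma \ref{lem_classes}(i), $Z'$ again lies in $\Tcc(d,t,J)$. We may therefore apply \eqref{eq_step} to all factors of $\Pi_B^\ell$ in succession, and the second term of the maximum does not change. Since $\reg_n(Z\Pi_B^\ell)=-\infty$ by \eqref{eq_acyclic}, the claim for $Z$ follows.

Now let $X\in\Tcc(d,t)$ be arbitrary, and write $X_j$ for the result of applying the letter $\one$ to $X$ exactly $j$ times. By the first triangle in \eqref{eq_triangles}, $X$ is an iterated extension of $X_{e+1}$ and the complexes $X_j\langle\one\rangle$ with $0\le j\le e$. By the second triangle, applied to each of the last $e$ letters, $X_{e+1}$ is an iterated extension of the complexes $X\Pi_B$. By Lemma \ref{lem_classes}(iv), each of these pieces lies in $\Tcc(d-1,t)$ or is covered by one of the two cases.
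\end{proof}

For the lower bound, fix an essential set $B$. Call a pair $(q,N)$ \emph{active} if $h(q)<N\le\ell$ and $M_0(q\Pi_B^Nz)$ is not acyclic for some word $z$. By \eqref{eq_hochster} there is an active pair with $N=\ell$.

\begin{lem}\label{lem_active}
Let $(q,N)$ be an active pair with $h(q)$ as small as possible. Then $J(q)=J_B$. Moreover, $M_0(q'\Pi_B^Nz)$ is acyclic for every word $z$ and every residual $q'$ with $h(q')<h(q)$.
\end{lem}

\begin{proof}
Let $d=h(q)$. If $h(q')<d$, then $h(q')<N-1$. By minimality, the complexes $M_0(q'\Pi_B^{N}z)$ and $M_0(q'\Pi_B^{N-1}z)$ are acyclic for all $z$. This proves the second statement.

Suppose that $J(q)\ne J_B$. Then $q\Pi_B\in\Tcc(d-1,d)$ by Lemma \ref{lem_classes}(iii). So $M_0((q\Pi_B)\Pi_B^{N-1}z)$ is acyclic for all $z$, contradicting the fact that $(q,N)$ is active.
\end{proof}

We need one standard fact. If $I$ is a nonzero monomial ideal and $x$ is a variable, then neither $I:x$ nor $\langle I,x\rangle$ has larger regularity than $I$; see \cite{CH+} or \cite[Lemma 5.1]{LNNR}. Let $I\subseteq S\otimes S'$ be a nonzero monomial ideal and $u$ a monomial of $S'$. Taking the colon by $u$ and then adding the variables of $S'$ gives
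\begin{equation}\label{eq_slice}
\reg\big(S/((I:u)\cap S)\big)\le\reg\big((S\otimes S')/I\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $n\ge r$. Every residual $q$ lies in $\Tcc(h(q),h(q))$. So Proposition \ref{prop_upper} gives
\[
\reg_{n-i}(q)\le\rho\,(n-i)+(\delta+1)(\ell-1).
\]
Sorting words by their heads, we have
\[
R_n/I_n=\bigoplus_{|u|=i}M_{n-i}(\Res(u))(-\deg u).
\]
Lemma \ref{lem_box} applies with $S=R_i$ and with $m$ the least common multiple of the heads of the elements of $G$. It yields the upper bound.

For the lower bound we may assume that $\rho>0$, since $\reg(R_n/I_n)\ge0$. Choose an essential set $B$ with $\reg(P/J_B)=\rho$, and let $(q,N)$ be as in Lemma \ref{lem_active}. Choose $z$ such that
\[
Y=M_0(q\Pi_B^Nz)
\]
is not acyclic. By Lemma \ref{lem_short}, we may assume that $|z|<\ell$ and that $q=\Res(p)$ with $|p|<i+\ell$. Then
\[
n_0=|p|+N(e+1)+|z|\le i+(s+3)\ell.
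\]
If $n<n_0$, the asserted lower bound is negative by \eqref{eq_rho}. So let $m=n-n_0\ge0$, and consider the complex of graded $R_m$-modules
\[
Y_m=\bigoplus_{|w|=m}M_0\big((qw)\Pi_B^Nz\big)(-\deg w).
\]
We estimate its regularity in two ways.

If no letter of $w$ lies in $J_B=J(q)$, then $qw=q$. Otherwise $h(qw)<h(q)$, and the summand indexed by $w$ is acyclic by Lemma \ref{lem_active}. The summands of the second kind form a subcomplex of $R_m$-modules, so $Y_m$ is quasi-isomorphic to $(P/J_B)^{\otimes m}\otimes Y$. The complex $Y$ has nonzero cohomology, concentrated in nonnegative degrees and in internal degree $0$. Hence
\[
\reg(Y_m)\ge\rho m.
\]

On the other hand, the term of $Y_m$ in degree $j$ is a direct sum indexed by the sets $F\subseteq[N]\times B$ with $|F|=j$. The summand for $F$ is the quotient of $R_m$ by the span of the words $w$ with $p*w*w_F*z\in I_n$. By \eqref{eq_slice}, its regularity is at most $\reg(R_n/I_n)$. Since $j\le N|B|\le s\ell$, we get
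\[
\reg(Y_m)\le\reg(R_n/I_n)+s\ell.
\]
Combining the two estimates with \eqref{eq_rho}, we obtain
\[
\reg(R_n/I_n)\ge\rho\,(n-i)-\delta(s+3)\ell-s\ell\ge\rho\,(n-i)-(s+3)(\delta+1)\ell.\qedhere
\]
\end{proof}

\section{Chains with extremal constant term}\label{sec6}

In this section $i=0$. Call a chain \emph{multilinear of width $r$} if it is generated by a nonempty set $G$ of words of length $r$ all of whose letters are variables. Thus the generators have the form $x_{k_1,1}\cdots x_{k_r,r}$. For such a chain $s\le c$, $\delta\le c$ and $\rho(\Icc)=0$. So Corollary \ref{cor_bounded} bounds the regularity by a constant of order $r^c$. We show that this order is attained, and we find the leading coefficient.

\begin{thm}\label{thm_extremal}
Fix $c\ge1$.
\begin{enumerate}[\rm(i)]
\item For every sufficiently large $r$ there is a multilinear chain of width $r$ with
\[
\reg(R_n/I_n)\ge(r/c)^c-1\quad\text{for all }\ n\gg0.
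\]
\item Every multilinear chain of width $r$ satisfies
\[
\reg(R_n/I_n)\le(r/c)^c+O(r^{c-1})\quad\text{for all }\ n\ge r,
\]
where the implied constant depends only on $c$.
\end{enumerate}
\end{thm}

In particular, the constant term of the upper bound in Theorem \ref{thm_main} cannot be replaced by one that is $o(r^s)$ for fixed $s$ and $\delta$, even if only large $n$ are considered.

The proof of (i) uses the words $U_k$ of Karandikar and Schnoebelen \cite[Section 3.1]{KS}. The proof of (ii) is a homological version of the argument for their small-subword theorem \cite[Section 3]{KS}.

\begin{proof}[Proof of Theorem \ref{thm_extremal}(i)]
Let $m=\lfloor(r-1)/c\rfloor$. Let $U_0$ be the empty word, and let $U_k$ consist of $m+1$ copies of $U_{k-1}$ separated by $m$ single letters $y_k$. Then $|U_k|=(m+1)^k-1$.

We claim that doubling any one letter of $U_k$ creates a subword of length at most $km+1$ that is not a subword of $U_k$. If the letter is $y_k$, take $m+1$ copies of $y_k$. Otherwise the letter lies in a copy of $U_{k-1}$, which is preceded by $j$ and followed by $m-j$ letters $y_k$. By induction we get a new subword $u$ for that copy. Put $j$ letters $y_k$ before $u$ and $m-j$ after it. The result is not a subword of $U_k$, since $U_k$ contains exactly $m$ letters $y_k$. This proves the claim.

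Set $U=U_c$ and $L=|U|$. Then $L+1=(m+1)^c\ge(r/c)^c$, and $L+1\ge r$ for large $r$. Let $G$ be the set of words of length $r$ in $y_1,\dots,y_c$ that are not subwords of $U$. No subword of $U$ is forbidden. Since $cm+1\le r\le L+1$, the claim shows that doubling any letter of $U$ gives a forbidden word. In particular, $G\ne\emptyset$.

Let $n\ge2L$. If the $j$-th letter of $U$ is $y_k$, set $W_j=\{x_{k,2j-1},x_{k,2j}\}$. Let $\Gamma$ be the restriction of the Stanley--Reisner complex of $I_n$ to $W=W_1\cup\dots\cup W_L$. A set that meets each $W_j$ in exactly one element is a face of $\Gamma$. It is even a facet, because adding a further element of $W$ doubles a letter of $U$.

These facets form the boundary of an $L$-dimensional cross-polytope. Its fundamental cycle is supported on facets of $\Gamma$, so it is not a boundary. Thus $\widetilde H_{L-1}(\Gamma;K)\ne0$. Hochster's formula \cite[Theorem 8.1.1]{HH11} now gives $\Tor_L(R_n/I_n,K)_{2L}\ne0$, and hence $\reg(R_n/I_n)\ge L$.
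\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_extremal}(ii)]
For a word $w$ and $k\ge1$, let $\sub_k(w)$ be the set of words in the variables $y_1,\dots,y_c$ that have length at most $k$ and embed in $w$. This set can only grow when $w$ is replaced by a multiple. So for each set $\Scc$, the words $w$ of length $n$ with $\sub_k(w)=\Scc$ span a subquotient $M(\Scc)$ of $R_n$. Let $f_c(k)$ be the supremum of $\reg(M(\Scc))$ over all $n$ and $\Scc$, and set $f_0(k)=0$.

For a multilinear chain of width $r$, the module $R_n/I_n$ has a finite filtration whose quotients are modules $M(\Scc)$ with $k=r$. It therefore suffices to bound $f_c(r)$. We claim that
\begin{equation}\label{eq_recursion}
f_c(k)\le\max_{0\le m\le k}\big\{(m+1)f_{c-1}(k+1-m)+mc\big\}.
\end{equation}

Given $w$, set $j_0=0$. Let $j_t$ be the least index such that every variable divides one of the letters $w_{j_{t-1}+1},\dots,w_{j_t}$, and call this block of letters the $t$-th \emph{arch}. Stop after $k$ arches, or earlier if there is no further arch. Let $m$ be the number of arches, and write
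\[
w=u_1*w_{j_1}*\cdots*u_m*w_{j_m}*u_{m+1}.
\]
Each of $u_1,\dots,u_m$ misses a variable, and so does $u_{m+1}$ if $m<k$. The \emph{type} of $w$ consists of the positions $j_1,\dots,j_m$, the supports of the letters $w_{j_t}$, and the sets $\sub_{k+1-m}(u_t)$. Here the set for $t=m+1$ is omitted if $m=k$.

The type determines $\sub_k(w)$. If $m=k$, then every word of length at most $k$ in the variables embeds in $w$. Suppose that $m<k$, and let $v\in\sub_k(w)$. Fix $t$. Remove from $v$ the longest prefix that embeds to the left of $u_t$, and then the longest suffix of the remainder that embeds to the right of $u_t$. What is left embeds in $u_t$. At least $m-1$ arches are disjoint from $u_t$, so what is left has length at most $k+1-m$. Hence $v$ still embeds if $u_t$ is replaced by a word with the same set $\sub_{k+1-m}$. Replacing the factors one at a time proves the assertion.

When $w$ is replaced by a multiple, the positions $j_t$ can only decrease, where a missing position counts as $\infty$. If they stay the same, the other data of the type can only grow. So $M(\Scc)$ has a finite filtration in which each quotient is spanned by all words of one type. Such a quotient is a tensor product of the following factors:
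\begin{itemize}
\item at most $m+1$ modules of the form $M(\Scc')$, for the parameter $k+1-m$ and for $c-1$ rows;
\item $m$ modules of the form $\big(\prod_{y\in T}y\big)K[T]$ with $T\subseteq\{y_1,\dots,y_c\}$, each of regularity $|T|\le c$;
\item a polynomial ring, if $m=k$.
\end{itemize}
This proves \eqref{eq_recursion}.

For $c=1$ we get $f_1(k)\le k$. For $c\ge2$, the inequality of the arithmetic and geometric means gives
\[
(m+1)\Big(\frac{k+1-m}{c-1}\Big)^{c-1}\le\Big(\frac{k+2}{c}\Big)^c.
\]
So \eqref{eq_recursion} and induction on $c$ yield $f_c(k)\le(k/c)^c+O(k^{c-1})$.
\end{proof}

\begin{remark}
For $\Sym(\infty)$-invariant chains, Corollary \ref{cor_explicit} bounds the error by a linear function of $r$. This order is also attained. Take the chain generated by the monomials $x_{k,1}\cdots x_{k,r}$ for $1\le k\le c$. Then $R_n/I_n$ is a tensor product of $c$ quotients by squarefree Veronese ideals of degree $r$. Hence $\rho(\Icc)=0$ and $\reg(R_n/I_n)=c(r-1)$ for all $n\ge r$, while the slope in \eqref{eq_old} is $c-1$.
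\end{remark}

\begin{thebibliography}{99}

\bibitem{CH+} G. Caviglia, H. T. H\`a, J. Herzog, M. Kummini, N. Terai, and N. V. Trung, \emph{Depth and regularity modulo a principal ideal}, J. Algebraic Combin. \textbf{49} (2019), 1--20.

\bibitem{Co87} D. E. Cohen, \emph{Closure relations, Buchberger's algorithm, and polynomials in infinitely many variables}, in: Computation Theory and Logic, Lecture Notes in Comput. Sci. \textbf{270}, Springer, 1987, 78--87.

\bibitem{CV} A. Conca and M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. \textbf{221} (2020), 713--730.

\bibitem{HH11} J. Herzog and T. Hibi, \emph{Monomial Ideals}, Grad. Texts in Math. \textbf{260}, Springer, 2011.

\bibitem{HS12} C. J. Hillar and S. Sullivant, \emph{Finite Gr\"obner bases in infinite dimensional polynomial rings and applications}, Adv. Math. \textbf{229} (2012), 1--25.

\bibitem{HNT} D. T. Hoang, H. D. Nguyen, and Q. H. Tran, \emph{Asymptotic regularity of invariant chains of edge ideals}, arXiv:2212.06621.

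\bibitem{KS} P. Karandikar and Ph. Schnoebelen, \emph{The height of piecewise-testable languages and the complexity of the logic of subwords}, Log. Methods Comput. Sci. \textbf{15} (2019), no. 2; arXiv:1511.01807.

\bibitem{KLS} R. Krone, A. Leykin, and A. Snowden, \emph{Hilbert series of symmetric ideals in infinite polynomial rings via formal languages}, J. Algebra \textbf{485} (2017), 353--362.

\bibitem{LNNR} D. V. Le, U. Nagel, H. D. Nguyen, and T. R\"omer, \emph{Castelnuovo-Mumford regularity up to symmetry}, arXiv:1806.00457.

\bibitem{LN} D. V. Le and H. D. Nguyen, \emph{On regularity and projective dimension of invariant chains of monomial ideals}, arXiv:2206.15141.

\bibitem{MT} T. Masopust and M. Thomazo, \emph{On $k$-piecewise testability (preliminary report)}, arXiv:1412.1641.

\bibitem{Mu} S. Murai, \emph{Betti tables of monomial ideals fixed by permutations of the variables}, arXiv:1907.09727.

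\bibitem{MR} S. Murai and C. Raicu, \emph{An equivariant Hochster's formula for $\mathfrak S_n$-invariant monomial ideals}, J. Lond. Math. Soc. (2) \textbf{105} (2022), 1974--2010.

\bibitem{NR17} U. Nagel and T. R\"omer, \emph{Equivariant Hilbert series in non-noetherian polynomial rings}, J. Algebra \textbf{486} (2017), 204--245.

\bibitem{Ra} C. Raicu, \emph{Regularity of $\mathfrak S_n$-invariant monomial ideals}, arXiv:1909.04650.

\end{thebibliography}

\end{document}
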